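# The cubic Schrödinger system on the line with infinitely many components: classification, nondegeneracy and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo and Wei classified the $H^1$ solutions of $u''+2|u|^2u=Au$ when $A$ is a positive definite $N\times N$ matrix. We extend their classification, mass formula and nondegeneracy theorem to an arbitrary self-adjoint operator $A$ on a Hilbert space. No sign, boundedness, spectral gap or point spectrum is assumed. The explicit formula and the mass formula require only that $u$ be uniformly locally square integrable and small along one sequence of intervals. We also prove that every finite-mass solution minimizes the energy at fixed Gram matrix, and that its family is orbitally stable in $H^1$ for any finite or infinite number of components.

## 1. Introduction

### 1.1 Previous results

Consider the system
$$u_i''+2\Big(\sum_k u_k^2\Big)u_i=-\mu_iu_i\qquad\text{on }\mathbb R. \tag{1.1}$$
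For $N<\infty$ components and all $\mu_i<0$, Guo, Luo and Wei [1] proved three results. Every $H^1$ solution is given by a determinant formula. Each nonzero spectral block has mass $2\sqrt{|\mu_i|}$. The kernel of the linearization is the tangent space of the solution family. The cases $N=2,3$ are in [3, 4]. The sequel by Chen, Guo, Luo and Wei [2] adds applications to fermionic ground states, under the same hypotheses for (1.1). The proofs use the spectral gap $\min_i|\mu_i|>0$.

The potentials $-2\sum u_k^2$ that occur are the reflectionless potentials of Kay and Moses [5]. Their limits were studied by Gesztesy, Karwowski and Zhao [6] and by Marchenko [7]. Hryniv, Melnyk and Mykytyuk [8] showed that integrable reflectionless potentials are parametrized by a summable sequence of decay rates and arbitrary positive norming constants. These works start from reflectionless potentials rather than from the nonlinear system.

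For the time-dependent two-component system, Ling, Pelinovsky and Su [9] and Ling and Su [10] proved nonlinear stability in higher Sobolev spaces using higher conservation laws. See [11] for asymptotic stability.

### 1.2 Results

Let $\mathcal H$ be a separable real Hilbert space with norm $|\cdot|$. A complex space is regarded as a real one, except in Theorem 4. We write $fg^*$ for the operator $\xi\mapsto\langle g,\xi\rangle f$. Let $A$ be **any** self-adjoint operator on $\mathcal H$. A *solution* of
$$u''+2|u|^2u=Au \tag{1.2}$$
is a continuous $u:\mathbb R\to\mathcal H$ that satisfies (1.2) in distributions after pairing with each $\xi\in D(A)$. System (1.1), with $N\le\infty$ and arbitrary real $\mu_i$, is the case $A=\operatorname{diag}(-\mu_i)$.

Put $V=2|u|^2$, and let $\mathcal H_u$ be the closed span of the values of $u$. Our hypothesis is
$$\sup_y\int_y^{y+1}|u|^2<\infty,\qquad \inf_y\int_y^{y+1}|u|^2=0. \tag{V}$$
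It holds for all $L^2$ solutions and for all bounded solutions that tend to zero at one end. Nonzero constant solutions show that the second condition cannot be omitted.

**Theorem 1 (classification and mass formula).** *Let $u$ be a solution satisfying (V). If $A$ is bounded above, the first condition in (V) may be dropped. Then $\mathcal H_u$ reduces $A$, and $A|_{\mathcal H_u}=\Lambda^2$ with $\Lambda\ge0$ bounded and injective. With $b=u(0)$, there is a unique bounded self-adjoint $L_0$ on $\mathcal H_u$ such that*
$$L_0^2+bb^*=\Lambda^2,\qquad u(x)=\Big(\cosh x\Lambda-L_0\frac{\sinh x\Lambda}{\Lambda}\Big)^{-1}b. \tag{1.3}$$
*Moreover, on $\mathcal H_u$,*
$$\int_{\mathbb R}uu^*\,dx=2\Lambda\quad\text{(strongly)},\qquad u(x)u(x)^*\le\Lambda^2. \tag{1.4}$$

*Conversely, for every bounded self-adjoint $L_0$ and every $b$, formula (1.3) defines a bounded solution with $A=\Lambda^2$, and (1.4) holds on $\mathcal H_u$. This solution tends to zero at both ends if and only if $\Lambda|_{\mathcal H_u}$ is compact. It is in $L^2$ if and only if $\Lambda|_{\mathcal H_u}$ is trace class.*

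Nonzero solutions satisfying (V) exist even for some $A$ without eigenvalues; see §2.2.

Call $(\eta_j)_{j\in J}$ *admissible* if $J=\{1,\dots,N\}$ or $J=\mathbb N$, $\eta_1>\eta_2>\dots>0$, and $\sum\eta_j<\infty$.

**Theorem 2 (finite mass).**

(a) *Let $\eta$ be admissible and let $A=\operatorname{diag}(\eta_j^2)$ on $\ell^2(J)$. For every $a\in\mathbb R^J$, with no growth restriction, there is exactly one $L^2$ solution $U^a$ with $e^{-\eta_jx}U^a_j(x)\to a_j$ as $x\to-\infty$ for all $j$. It is the $H^1$ limit of the determinant solutions with parameters $(a_1,\dots,a_n,0,\dots)$. If $a_j=0$ then $U_j^a\equiv0$. Otherwise $\|U_j^a\|_2^2=2\eta_j$.*

(b) *For arbitrary self-adjoint $A$, the nonzero $L^2$ solutions of (1.2) are exactly*
$$u=\sum_{j\in J}U_j^a\,e_j, \tag{1.5}$$
*where $\eta$ is admissible, all $a_j\neq0$, $|e_j|=1$ and $Ae_j=\eta_j^2e_j$.*

Let $\mathcal L=-\partial_x^2+A-V-4uu^*$. By $\ker\mathcal L$ we mean the weak solutions of $\mathcal L\phi=0$ in $L^2(\mathbb R;\mathcal H)$.

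**Theorem 3 (nondegeneracy).** *For arbitrary self-adjoint $A$ and every solution (1.5), $\ker\mathcal L$ is the $L^2$-closed span of the functions*
$$\partial_{a_j}u\quad(j\in J),\qquad U_j^a\,\xi\quad(j\in J,\ A\xi=\eta_j^2\xi,\ \xi\perp e_j).$$

For the last theorem, $\mathcal H$ is complex, and $A$ and $\psi\psi^*$ are complex linear. Then $e^{itA}u$ solves the Manakov system
$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=0. \tag{1.6}$$
Put $E(\psi)=\int(|\psi'|^2-|\psi|^4)$ and $\Gamma[\psi]=\int\psi\psi^*$.

**Theorem 4 (minimality and stability).** *Let $u$ be any nonzero $L^2$ solution, written as in (1.5), and let*
$$\mathcal M=\Big\{\sum_je^{i\theta_j}U_j^{\alpha}e_j:\ \alpha\in(\mathbb R\setminus\{0\})^J,\ \theta\in\mathbb R^J\Big\}.$$
*Then $\mathcal M$ is the set of minimizers of $E$ in $H^1(\mathbb R;\mathcal H)$ under the constraint $\Gamma[\psi]=\Gamma[u]$. For every $\varepsilon>0$ there is $\delta>0$ such that $H^1$ solutions of (1.6) satisfy*
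$$\operatorname{dist}_{H^1}(\psi(0),\mathcal M)<\delta\quad\Longrightarrow\quad\sup_{t\in\mathbb R}\operatorname{dist}_{H^1}(\psi(t),\mathcal M)<\varepsilon .$$

We also show that every solution in [1, Theorem 1.1] has Morse index $N(N+1)/2$ (Corollary 5.1).

### 1.3 What is new and what is borrowed

Theorems 1–3 contain the main theorems of [1]. To our knowledge, Theorems 1, 2(b) and 3 are new in infinite dimensions, and the $H^1$ stability is new already for general finite $N$. As a statement about potentials, Theorem 2(a) corresponds to the main result of [8]. We give a short independent proof because we need its estimates.

The main step is to reduce (1.2) to the first-order system $u'=Lu$, $L'=-uu^*$, by reading the vanishing of the first integrals as an identity between two spectral measures. Nondegeneracy then comes from a maximum principle, which replaces the spectral gap.

The first integrals are the classical ones of the Garnier system; see [1, §5]. Completing a square with a cumulative Gram matrix is a device of Read and Schulz [12]. Related first-order relations for Lieb–Thirring optimizers appear in [13]. The uniqueness argument in §3 is of Levinson type; compare [15]. The scheme of §5.2 follows that of Killip and Vişan [16] for KdV.

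## 2. Proof of Theorem 1

### 2.1 The first-order system

Given a bounded self-adjoint $L_0$ and a vector $b$, solve
$$u'=Lu,\qquad L'=-uu^*,\qquad u(0)=b,\quad L(0)=L_0. \tag{2.1}$$
The derivative of $L^2+uu^*$ is zero, so
$$L(x)^2+u(x)u(x)^*=L_0^2+bb^*=:A=\Lambda^2. \tag{2.2}$$
Hence the solution is global and bounded. It satisfies $u''=-|u|^2u+L^2u=Au-2|u|^2u$.

Let $Y'=-YL$ with $Y(0)=I$. Then $Y$ is invertible and $(Yu)'=0$. Also $Y''=Y(L^2+uu^*)=YA$ and $Y'(0)=-L_0$. This proves (1.3).

The space $\mathcal H_u$ is invariant under $A$ and under every $L(y)$, because
$$Au=u''+Vu,\qquad L(y)u(x)=u'(x)+\int_y^x\langle u(t),u(x)\rangle u(t)\,dt .$$
We restrict all operators to $\mathcal H_u$.

From $L^2\le\Lambda^2$ and operator monotonicity of the square root we get $|L|\le\Lambda$, so $-\Lambda\le L\le\Lambda$. Since $L$ is nonincreasing, it has strong limits $L_\pm$ at $\pm\infty$. For each $\xi$, the function $\langle\xi,u\rangle$ is in $L^2$ and has bounded derivative, so it tends to zero. Therefore $L_\pm^2=\Lambda^2$.

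Let $\xi$ be in the range of $1_{[0,\infty)}(L_+)$, so that $L_+\xi=\Lambda\xi$. The function $\langle\xi,L(x)\xi\rangle$ is nonincreasing, is at most $\langle\xi,\Lambda\xi\rangle$, and tends to that value at $+\infty$. So it is constant. Then $\xi\perp u(x)$ for all $x$, and $\xi=0$. Thus $L_+=-\Lambda$ and $\ker\Lambda=0$. In the same way $L_-=\Lambda$. This proves (1.4) and
$$L(x)=\Lambda-\int_{-\infty}^xuu^*. \tag{2.3}$$
In particular $u$ determines $L_0$ on $\mathcal H_u$. The inequality in (1.4) says that
$$u(x)=\Lambda p(x)\quad\text{with}\quad|p(x)|\le1. \tag{2.4}$$

Taking traces in (1.4) gives $\|u\|_2^2=2\operatorname{tr}\Lambda$, which is the $L^2$ criterion. If $\Lambda$ is compact, then (2.4) and weak convergence give $u\to0$ at both ends.

Conversely, suppose $u\to0$ at both ends and $\Lambda$ is not compact. Take an orthonormal sequence $\xi_n$ in the range of $1_{[\epsilon,\infty)}(\Lambda)$ for some $\epsilon>0$, and put $y_n=\langle\xi_n,u\rangle$. By (1.2) and (1.4),
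$$\int Vy_n^2=\int y_n'^2+2\langle\xi_n,\Lambda^3\xi_n\rangle\ge2\epsilon^3.$$
But $y_n$ is bounded in $L^2\cap L^\infty$ and tends to zero pointwise, so the left side tends to zero. This contradiction completes the converse part of Theorem 1.

### 2.2 Examples

Let $\Lambda\ge0$ be bounded and injective, and let $v_0\in\operatorname{ran}\Lambda^{1/2}$. Put
$$v=e^{x\Lambda}v_0,\qquad M=\int_{-\infty}^xvv^*,\qquad G=(I+M)^{-1},\qquad q=Gv. \tag{2.5}$$
Since $\Lambda M+M\Lambda=vv^*$ and $v=(I+M)q$, we have $q'=(2G-I)\Lambda q$. Hence
$$u=(2\Lambda)^{1/2}q,\qquad L=\Lambda^{1/2}(2G-I)\Lambda^{1/2}$$
solve the equations in (2.1). Letting $x\to-\infty$ gives $L^2+uu^*=\Lambda^2$. This solution is bounded and tends to zero at $-\infty$, whatever the spectral type of $\Lambda$.

For a finite diagonal $\Lambda$ and $v_j=a_je^{\eta_jx}/\sqrt{2\eta_j}$, it is the determinant solution $U^a$ of [1, §2].

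### 2.3 Every solution satisfying (V) solves (2.1)

For a bounded Borel set $\Omega$, the function $w=1_\Omega(A)u$ is $C^2$ and solves the linear equation $w''=(A-V)w$, in which $A$ acts as a bounded operator.

**Step 1: an upper spectral bound.** The first condition in (V) gives $C_0\geq 0$ such that $\int V|f|^2\le\int|f'|^2+C_0\int|f|^2$ on $H^1$. Put $\lambda_*=C_0+3$ and $w=1_{(\lambda_*,n]}(A)u$. For a compactly supported Lipschitz function $\chi$,
$$3\int\chi^2|w|^2\le\int|(\chi w)'|^2+\langle\chi w,(A-V)\chi w\rangle=\int\chi'^2|w|^2 .$$
Take $\chi=(1-\operatorname{dist}(\cdot,[y,y+1]))_+$. The finite number $m=\sup_y\int_y^{y+1}|w|^2$ then satisfies $3m\le2m$, so $w=0$.

We may therefore assume $A\le\lambda_*$ with $\lambda_*\geq0$. The first condition in (V) is not used again.

**Step 2: the first integrals vanish.** Fix $z>\lambda_*$. Put $R=(z-A)^{-1}\ge0$ and $u_n=1_{[-n,\lambda_*]}(A)u$. For $w=u_n$ or $w=u_n-u_m$, let $e=|w|^2+\langle w',Rw'\rangle$. Since $Rw''=-w+(z-V)Rw$,
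$$e'=2(z-V)\langle w,Rw'\rangle,\qquad \tfrac12\langle w,Rw\rangle''=e-2|w|^2+(z-V)\langle w,Rw\rangle. \tag{2.6}$$
The first identity gives $|e'|\le C(1+V)e$, with $C$ independent of $n,m$. So $\sup_Ie\le C\inf_Ie$ on any unit interval $I$ with $\int_IV\le1$. Integrating the second identity against a bump function in $I$ gives
$$\inf_Ie\le C\int_I|w|^2+C\sup_Ie\int_IV.$$
Consequently
$$\sup_Ie\le C\int_I|w|^2\qquad\text{whenever }\int_IV\text{ is sufficiently small}. \tag{2.7}$$
Such intervals exist by (V). Apply (2.7) and Gronwall's inequality to $u_n-u_m$. It follows that $u_n$ and $R^{1/2}u_n'$ converge locally uniformly on $\mathbb R$.

Define
$$F_n=1+\langle u_n,Ru_n\rangle,\quad B_n=\langle u_n,Ru_n'\rangle,\quad Q_n=\langle u_n',Ru_n'\rangle,\quad P_n=Q_n+|u_n|^2-z,$$
and denote their limits by $F,B,Q,P$. By (2.6),
$$F_n'=2B_n,\qquad P_n'=2(z-V)B_n,\qquad B_n'=P_n+(z-V)F_n+2|u-u_n|^2.$$
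Thus $(F_nP_n-B_n^2)'=-4B_n|u-u_n|^2$, and $FP-B^2$ is constant in $x$. On intervals with $\int_I|u|^2\to0$, estimate (2.7) gives $(F,B,P)\to(1,0,-z)$. Hence
$$FP-B^2=-z\qquad(x\in\mathbb R,\ z>\lambda_*). \tag{2.8}$$

Since $B^2\le(F-1)Q$, this implies
$$Q_n\le Q\le z(F-1)-F|u|^2\le\frac{\lambda_*}{z-\lambda_*}|u|^2.$$
Multiply by $z$ and let $z\to\infty$. We get $|u_n'|^2\le\lambda_*|u|^2$. The sequence $u_n'(0)$ has orthogonal increments, so it converges to some $b_1\in\mathcal H$, and $u_n'(0)=1_{[-n,\lambda_*]}(A)b_1$.

**Step 3: construction of $L_0$.** Evaluate at $x=0$. Put $b=u(0)$ and $T=A-bb^*$. The rank-one resolvent formula is
$$(z-T)^{-1}=R-F^{-1}(Rb)(Rb)^*. \tag{2.9}$$
With (2.8), it gives
$$\langle b_1,(z-T)^{-1}b_1\rangle=Q-\frac{B^2}F=z\Big(1-\frac1F\Big)-|b|^2=\langle b,T(z-T)^{-1}b\rangle .$$
By analytic continuation and Stieltjes inversion, the spectral measures of $b_1$ and $b$ for $T$ satisfy
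$$d\sigma_{b_1}(t)=t\,d\sigma_b(t). \tag{2.10}$$
Both measures are nonnegative, so both are supported in $[0,\lambda_*]$.

Let $\mathcal K$ be the smallest subspace that reduces $T$ and contains $b,b_1$. Then $0\le T\le\lambda_*$ on $\mathcal K$. The space $\mathcal K$ also reduces $A=T+bb^*$, which is bounded there. Uniqueness for the linear equation of $u_n$ shows that $u$ takes values in $\mathcal K$.

On $\mathcal K$, put $w_\pm=T^{1/2}b\pm b_1$. By (2.10), $\langle w_+,f(T)w_-\rangle=0$ for every real bounded Borel function $f$. Let $\Pi$ be the projection onto the cyclic subspace generated by $w_+$. It commutes with $T$, and $\Pi w_+=w_+$, $\Pi w_-=0$. Therefore
$$L_0=(2\Pi-I)T^{1/2}$$
is self-adjoint, $L_0^2+bb^*=A$, and $L_0b=\frac12(w_+-w_-)=b_1$.

The solution of (2.1) with these data solves (1.2) in $\mathcal K$ and has the same Cauchy data as $u$. So it equals $u$, and §2.1 completes the proof of Theorem 1. ∎

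## 3. Proof of Theorem 2

For $\psi\in L^2(\mathbb R;\mathcal H)$, define
$$L[\psi](x)=\frac12\int_{\mathbb R}\operatorname{sgn}(y-x)\,\psi(y)\psi(y)^*\,dy .$$
Then
$$\sup_x\|L[\psi](x)-L[\tilde\psi](x)\|_{\rm tr}\le\tfrac12(\|\psi\|_2+\|\tilde\psi\|_2)\|\psi-\tilde\psi\|_2. \tag{3.1}$$

Let $u\ne0$ be an $L^2$ solution, and work in $\mathcal H_u$. By §2, $\Lambda$ is trace class, $L=L[u]$, and $u'=Lu$. In particular $u$ lies in every $H^k$. Choose an orthonormal basis with $\Lambda e_j=\eta_je_j$.

The components $u_j=\langle e_j,u\rangle$ are eigenfunctions of $H=-\partial_x^2-V$ with eigenvalues $-\eta_j^2$. By (1.4), they are orthogonal and $\|u_j\|_2^2=2\eta_j$. Since $V$ is bounded, $H$ is in the limit point case at both ends and its eigenvalues are simple. So the $\eta_j$ are distinct, and we order them into an admissible sequence.

**Lemma 3.1.**

(i) *$H$ has no eigenvalues other than the $-\eta_j^2$.*

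(ii) *The limit $a_j=\lim_{x\to-\infty}e^{-\eta_jx}u_j(x)$ exists and is nonzero. With $C_j=4\eta_j^2\prod_{k\ne j}\big|\frac{\eta_j+\eta_k}{\eta_j-\eta_k}\big|$,*
$$|u_j(x)|\le\min\Big\{|a_j|e^{\eta_jx},\ \frac{C_j}{|a_j|}e^{-\eta_jx}\Big\},\qquad|e^{-\eta_jx}u_j(x)-a_j|\le\frac{|a_j|}{2\eta_j}\int_{-\infty}^xV. \tag{3.2}$$

(iii) *The sequences $\eta$ and $a$ determine all the $u_j$.*

*Proof.* For real $|k|>\eta_1$, let $r=\langle u,(k+L)^{-1}u\rangle$. By (2.1), $r'=2|u|^2-2kr+r^2$. So $m_k=k-r$ satisfies $m_k'+m_k^2=k^2-V$. Put
$$\Phi(x,\zeta)=\det(I+\zeta L(x)),\qquad\Phi_0(\zeta)=\det(I+\zeta\Lambda),\qquad f_k(x)=e^{kx}\Phi(x,1/k).$$
Then $f_k'/f_k=m_k$, so $f_k''+Vf_k=k^2f_k$. By analyticity, this equation holds for all $k\neq0$. Since $|L|\le\Lambda$, we have $|\Phi(x,\zeta)|\le\Phi_0(|\zeta|)$. Also $L\to\pm\Lambda$ in trace norm as $x\to\mp\infty$.

(i) For $k>\eta_1$, the solutions $f_k$ and $f_{-k}$ decay at $-\infty$ and $+\infty$ respectively. By (2.9), the diagonal Green function at $z=k^2$ is
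$$g(x,z):=(H+z)^{-1}(x,x)=\frac1{m_k-m_{-k}}=\frac1{2\sqrt z}\Big(1+\sum_j\frac{u_j(x)^2}{z-\eta_j^2}\Big).$$
The last expression continues to hold for $\operatorname{Im}z>0$. If $Hy=\nu y$ and $\|y\|_2=1$, the spectral theorem gives $y(x)^2=\lim_{\epsilon\downarrow0}i\epsilon\,g(x,-\nu+i\epsilon)$. This limit is zero if $\nu$ is neither $0$ nor one of the $-\eta_j^2$. It is also zero for $\nu=0$, because by (2.4) the bracket has modulus at most $2$ on the imaginary axis.

(ii) The solutions that are square integrable at a given end form a one-dimensional space. Hence there are nonzero $a_j,a_j^+$ with
$$u_j(x)=a_je^{\eta_jx}\frac{\Phi(x,1/\eta_j)}{\Phi_0(1/\eta_j)}=a_j^+e^{-\eta_jx}\frac{\Phi(x,-1/\eta_j)}{\Phi_0(1/\eta_j)}, \tag{3.3}$$
and $a_j$ is the stated limit. By (2.2), $\Phi(x,\zeta)\Phi(x,-\zeta)=\det(I-\zeta^2\Lambda^2+\zeta^2uu^*)$. At $\zeta=1/\eta_j$ this equals $\eta_j^{-2}u_j^2\prod_{k\ne j}(1-\eta_k^2/\eta_j^2)$. Multiplying the two expressions in (3.3) gives
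$$a_ja_j^+=4\eta_j^2\prod_{k\neq j}\frac{\eta_j+\eta_k}{\eta_j-\eta_k}. \tag{3.4}$$
The first bound in (3.2) follows. For the second, $h=e^{-\eta_jx}u_j$ satisfies $(e^{2\eta_jx}h')'=-Ve^{2\eta_jx}h$ and $|h|\le|a_j|$. Integrate twice from $-\infty$.

(iii) Let $\tilde u$ have the same $\eta$ and $a$. By (3.4), it has the same $a^+$. Fix $x$. By (3.3), the odd function
$$h(\zeta)=\frac{\Phi(x,\zeta)\tilde\Phi(x,-\zeta)-\Phi(x,-\zeta)\tilde\Phi(x,\zeta)}{\prod_j(1-\zeta^2\eta_j^2)}$$
is entire. Its numerator and denominator have exponential type zero, since $\sum\eta_j<\infty$. So the Nevanlinna characteristic of $h$ is $o(r)$, and $h$ has type zero.

For real $t$, we have $|\Phi(x,it)|^2=\det(I+t^2L^2)\le\det(I+t^2\Lambda^2)$, and the same holds for $\tilde\Phi$. Thus $|h(it)|\le2$. By the Phragmén–Lindelöf principle $h$ is constant, and being odd it is zero.

Now $0=h'(0)=2\operatorname{tr}L(x)-2\operatorname{tr}\tilde L(x)$. Differentiating in $x$ gives $V=\tilde V$. So $u_j$ and $\tilde u_j$ are eigenfunctions of the same operator with the same asymptotics, and they coincide. ∎

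Now fix an admissible $\eta$ and let $A=\operatorname{diag}(\eta_j^2)$. For an $L^2$ solution $u$, the space $\mathcal H_u$ is a coordinate subspace. So Lemma 3.1 proves the uniqueness and mass statements in Theorem 2(a). The bounds (3.2) remain valid with $C_j$ computed from the whole sequence $\eta$, since each factor is at least $1$.

**Lemma 3.2.** *Let $u^n$ be $L^2$ solutions whose coefficient sequences $a^n$ converge coordinatewise to $a$. Then an $L^2$ solution $u$ with coefficients $a$ exists, and $u_j^n\to u_j$ in $L^2(\mathbb R)$ whenever $a_j\ne0$.*

*Proof.* By (2.4) and (1.4), we have $|u^n|\le\eta_1$, $|(u^n)'|\le\eta_1^2$, and
$$\sum_{j>m}u_j^n(x)^2\le\eta_{m+1}^2,\qquad\sum_{j>m}\|u^n_j\|_2^2\le\tau_m:=2\sum_{j>m}\eta_j. \tag{3.5}$$
By Arzelà–Ascoli, a subsequence converges locally uniformly to a solution $u$. It is in $L^2$ by Fatou's lemma. By (3.2) and (3.5), the convergence holds in $L^2(-\infty,x)$ for every $x$, and $u_j^n\to u_j$ in $L^2(\mathbb R)$ if $a_j\ne0$. The second bound in (3.2) passes to the limit, so $u$ has coefficients $a$. By uniqueness, the whole sequence converges. ∎

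Apply Lemma 3.2 to the truncations of $a$, for which §2.2 supplies the solutions. This proves existence. The convergence is in $L^2$ by (3.5), and in $H^1$ by $u'=L[u]u$ and (3.1). Part (a) is proved. Part (b) follows from (a), Lemma 3.1 and the discussion before that lemma. ∎

## 4. Proof of Theorem 3

Write $u_j=U_j^a$. The equation $\mathcal L\phi=0$ splits along $\mathcal H_u\oplus\mathcal H_u^\perp$.

### 4.1 The part in $\mathcal H_u^\perp$

Here the equation is $\phi''+V\phi=A\phi$. The operator $S\xi=\langle\xi,\phi(\cdot)\rangle$ is Hilbert–Schmidt from $\mathcal H_u^\perp$ to $L^2(\mathbb R)$, and $HS\xi=-SA\xi$ for $\xi\in D(A)\cap\mathcal H_u^\perp$. So the compact operator $S^*S$ commutes with the resolvents of $A$, after complexification. Its eigenspaces for nonzero eigenvalues are finite dimensional and reduce $A$.

Consequently $\phi=\sum y_n\xi_n$, where the $\xi_n$ are orthonormal eigenvectors of $A$ and the $y_n=S\xi_n$ are eigenfunctions of $H$. By Lemma 3.1(i), each $y_n$ is a multiple of some $u_j$, and $A\xi_n=\eta_j^2\xi_n$. Conversely, all such functions $u_j\xi$ lie in the kernel. They are the second family in Theorem 3.

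### 4.2 The part in $\mathcal H_u$

Assume now that $\mathcal H=\mathcal H_u$. Then $A=\Lambda^2$ is bounded, and kernel elements lie in every $H^k$.

We first show that
$$Z_j:=u_j\,Le_j=\eta_ja_j\,\partial_{a_j}u\in\ker\mathcal L. \tag{4.1}$$
For finite $J$, use (2.5) and put $C=e_je_j^*$. The derivative $a_j\partial_{a_j}$ sends $v$ to $Cv$ and $M$ to $CM+MC$. Hence it sends $q$ to $(2G-I)Cq$, which gives (4.1).

For infinite $J$, pass to the limit of truncations in $\mathcal LZ_j=0$ and in the identity (4.1) integrated with respect to $a_j$. This is justified by Theorem 2(a), (3.1) and dominated convergence. By Lemma 3.2, $Z_j$ is $L^2$-continuous in $a_j\neq0$, so the derivative exists in $L^2$.

Now let $\phi\in\ker\mathcal L$, and define
$$D(x)=-\int_{-\infty}^x(\phi u^*+u\phi^*),\qquad s(x)=-\operatorname{tr}D(x)=2\int_{-\infty}^x\langle u,\phi\rangle .$$

**Step 1: asymptotics.** Near $-\infty$ we have $|u_j|\asymp e^{\eta_jx}$, and the Wronskian identity gives
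$$\Big(\frac{\phi_j}{u_j}\Big)'=-\frac4{u_j^2}\int_{-\infty}^x\langle u,\phi\rangle u_j^2 .$$
The right side is bounded by a constant times the convolution of $|\langle u,\phi\rangle|\in L^1$ with $e^{-2\eta_jx}1_{x>0}$. So it is integrable near $-\infty$ and tends to zero there. Hence $c_j=\lim_{x\to-\infty}\phi_j/u_j$ exists. By (2.3) and $u_j'=\langle Le_j,u\rangle$,
$$|(L-\Lambda)e_j|+|De_j|+|\phi_j'-\eta_j\phi_j|=o(e^{\eta_jx})\qquad(x\to-\infty). \tag{4.2}$$

**Step 2: $\phi$ solves the linearized first-order system.** For $\psi\in H^3$, put
$$\mathcal N=\psi''+2|\psi|^2\psi-A\psi,\qquad K=\Lambda-\int_{-\infty}^x\psi\psi^*,\qquad\mathcal I=\int_{-\infty}^x(\mathcal N\psi^*-\psi\mathcal N^*).$$
Integration gives $[A,K]=\psi\psi'^*-\psi'\psi^*+\mathcal I$. With $\mathcal D=\partial_x^2+2|\psi|^2-A$, we then have
$$\mathcal D(K\psi)=-4\langle\psi,\psi'\rangle\psi+K\mathcal N-\mathcal I\psi,\qquad\mathcal D\psi'=-4\langle\psi,\psi'\rangle\psi+\mathcal N'.$$
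Subtract these identities, take $\psi=u+\epsilon\phi$, and compare the coefficients of $\epsilon$. Since $\mathcal N=O(\epsilon^2)$ and $u'=Lu$, the function $w=\phi'-L\phi-Du$ solves $w''+Vw=Aw$.

As $w\in L^2$, each $w_j$ is a multiple of $u_j$. By (4.2), the multiple is zero. Thus
$$\phi'=L\phi+Du. \tag{4.3}$$
The derivative of $LD+DL+\phi u^*+u\phi^*$ is $wu^*+uw^*=0$. Evaluating at $-\infty$ gives
$$LD+DL=-\phi u^*-u\phi^*. \tag{4.4}$$
At $+\infty$ this reads $\Lambda D(\infty)+D(\infty)\Lambda=0$, so $D(\infty)=0$. In particular $s(\pm\infty)=0$.

**Step 3: a pointwise relation.** Let $y=L\phi+su$. By (4.3) and (2.2), $y'=A\phi+LDu+su'$. By (4.4) and (2.2),
$$(LDu)'=-ADu-VL\phi-2\langle u,\phi\rangle u'.$$
Hence $y''=(A-V)y$. Each $y_j$ is therefore a multiple of $u_j$, and (4.2) identifies the multiple:
$$(L\phi)_j=(\gamma_j-s)u_j,\qquad\gamma_j=\eta_jc_j. \tag{4.5}$$

**Step 4: a formula for $s$.** Suppose $\gamma=\operatorname{diag}(\gamma_j)$ is bounded. We claim that, with $p$ as in (2.4),
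$$s(x)=\sum_j\gamma_j\,p_j(x)^2. \tag{4.6}$$
By (4.3) and (4.5), the derivative of $LD+u\phi^*-[\gamma,L]$ is
$$u(L\phi-\gamma u)^*-(L\phi-\gamma u)u^*=0 .$$
The expression vanishes at $-\infty$, so $LD=[\gamma,L]-u\phi^*$. Multiply by $L(L^2+\epsilon)^{-1}$ with $\epsilon>0$ and take traces. The commutator contributes nothing, because $L$ is trace class. We obtain
$$s+\operatorname{tr}\big(\epsilon(L^2+\epsilon)^{-1}D\big)=\langle L\phi,(L^2+\epsilon)^{-1}u\rangle .$$
By (2.2), $(L^2+\epsilon)^{-1}u=F_\epsilon^{-1}(A+\epsilon)^{-1}u$, where $F_\epsilon=1-\sum_ju_j^2/(\eta_j^2+\epsilon)>0$. Inserting (4.5) gives
$$\sum_j\frac{\gamma_ju_j^2}{\eta_j^2+\epsilon}-s=F_\epsilon\operatorname{tr}\big(\epsilon(L^2+\epsilon)^{-1}D\big).$$
As $\epsilon\downarrow0$, the right side tends to $(1-|p|^2)\operatorname{tr}(P_{\ker L}D)$, where $P_{\ker L}$ projects onto $\ker L$. This is zero if $|p|=1$. If $|p|<1$, then $|L\xi|^2\ge(1-|p|^2)|\Lambda\xi|^2$ by (2.2), so $\ker L=0$ and the limit is again zero. This proves (4.6).

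**Step 5: a maximum principle.** Suppose $\phi$ is orthogonal in $L^2$ to every $Z_j$. By (4.5),
$$\gamma_j=\frac{\int s\,u_j^2}{\int u_j^2}.$$
So $\gamma$ is bounded and (4.6) holds. Suppose $m=\max|s|=|s(x_0)|>0$. Since $s(-\infty)=0$ and $u_j$ does not vanish near $-\infty$, we have $|\gamma_j|<m$ for every $j$. Then $|p|\le1$ gives
$$m\le\sum_j|\gamma_j|\,p_j(x_0)^2<m,$$
a contradiction.

Hence $s\equiv0$, and all $\gamma_j$ and $c_j$ vanish. Since $\langle u,\phi\rangle=s'/2=0$, each $\phi_j$ is a multiple of $u_j$, and so $\phi_j=c_ju_j=0$. The kernel is a closed subspace of $L^2$, so it is the closed span of the $Z_j$. ∎

## 5. Minimality, Morse index and stability

### 5.1 An energy identity

For $\psi\in H^1(\mathbb R;\mathcal H)$, real or complex, put $L=L[\psi]$ and $W(\psi)=\psi'-L\psi$. We have $L(\mp\infty)=\pm\frac12\Gamma[\psi]$ and
$$\langle\psi,L\psi\rangle'=2\operatorname{Re}\langle\psi',L\psi\rangle-|\psi|^4,\qquad(\operatorname{tr}L^3)'=-3|L\psi|^2 .$$
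Integrating these two identities gives
$$E(\psi)+\tfrac1{12}\operatorname{tr}\Gamma[\psi]^3=\|W(\psi)\|_2^2. \tag{5.1}$$
Nonnegativity of the left side is the known dual form of the sharp Lieb–Thirring inequality with exponent $3/2$ [14, 3]. We also record
$$L^2+\psi\psi^*=\tfrac14\Gamma[\psi]^2+\int_{-\infty}^x(W\psi^*+\psi W^*). \tag{5.2}$$

In the setting of Theorem 4, put $\Gamma_0=\Gamma[u]=2\sum\eta_je_je_j^*$ and $A_0=\frac14\Gamma_0^2$. Every element of $\mathcal M$ has $\Gamma=\Gamma_0$ and $W=0$, so it is a minimizer. Conversely, a minimizer has $W=0$. By (5.2), it solves (1.2) with $A=A_0$, and by Theorem 2 it lies in $\mathcal M$. This proves the first assertion of Theorem 4.

**Corollary 5.1.** *Let $N<\infty$, let $\eta_1,\dots,\eta_N>0$ be distinct, and let all $a_j\ne0$. Then the linearization $\mathcal L$ at $U^a$, acting on $L^2(\mathbb R;\mathbb R^N)$, has Morse index $N(N+1)/2$.*

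*Proof.* Expand $E(\psi)+\operatorname{tr}(A\Gamma[\psi])$ to second order at $U^a$, where $W=0$ and $\Gamma=2\Lambda$. By (5.1),
$$\langle\phi,\mathcal L\phi\rangle=\|dW(\phi)\|_2^2-\tfrac12\operatorname{tr}\big(\Lambda\,d\Gamma(\phi)^2\big).$$
This form is nonnegative on $\ker d\Gamma$, which has codimension at most $N(N+1)/2$.

For the reverse bound, consider the functions $OU^a$ as the orthogonal matrix $O$ and the numbers $\eta_j$ vary. By the determinant formula, this is a smooth family in $H^1$. On it, $W=0$ and $\Gamma=2O\Lambda O^T$. Since the $\eta_j$ are distinct, its tangent vectors realize every symmetric matrix as $d\Gamma(\phi)$, with $dW(\phi)=0$. They give a negative subspace of dimension $N(N+1)/2$. ∎

### 5.2 Stability

The set $\mathcal M$ need not be compact modulo translations, since its components can separate. The next lemma is the standard asymptotic splitting of multisolitons. We write $\alpha|_C$ for the sequence equal to $\alpha$ on $C$ and zero elsewhere.

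**Lemma 5.2.** *Let $C_1,\dots,C_r$ partition a finite subset of $J$. Let $y_{i+1}^n-y_i^n\to\infty$, and let $\alpha_j\neq0$. Put*
$$\beta_i(\zeta)=\prod_{k\in C_1\cup\dots\cup C_{i-1}}\frac{\zeta-\eta_k}{\zeta+\eta_k},\qquad a_j^n=\frac{\alpha_je^{-\eta_jy_i^n}}{\beta_i(\eta_j)}\quad(j\in C_i),$$
*and $a_j^n=0$ for all other $j$. Then $U_j^{a^n}(\cdot+y_i^n)\to U_j^{\alpha|_{C_i}}$ in $L^2$ for $j\in C_i$.*

*Proof.* All these functions have squared norm $2\eta_j$, so pointwise convergence suffices. Evaluate (2.5) at $x+y_i^n$. Put $t_k=v_kq_k$ and $\rho(\zeta)=1-\sum_lt_l/(\zeta+\eta_l)$. The system $(I+M)q=v$ becomes
$$\rho(\eta_k)=t_k/v_k^2. \tag{5.3}$$
The Cauchy matrix $((\eta_k+\eta_l)^{-1})$ is positive definite. Multiplying (5.3) by $t_k$ and summing shows that $t$ and $\sum t_k^2/v_k^2$ are bounded in $n$.

As $n\to\infty$, we have $|v_k|\to\infty$ on earlier clusters and $v_k\to0$ on later ones, while $v_k$ is constant on $C_i$. For any limit point $t$, it follows that $t_k=0$ on later clusters and $\rho(\eta_k)=0$ on earlier ones. Therefore $\rho=\beta_i\tilde\rho$, where
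$$\tilde\rho(\zeta)=1-\sum_{l\in C_i}\frac{\tilde t_l}{\zeta+\eta_l},\qquad\tilde t_l=\beta_i(\eta_l)t_l .$$
On $C_i$, equation (5.3) becomes $\tilde\rho(\eta_k)=\tilde t_k/\tilde v_k^2$, with $\tilde v_k=\beta_i(\eta_k)v_k=\alpha_ke^{\eta_kx}/\sqrt{2\eta_k}$. This is the uniquely solvable system for $U^{\alpha|_{C_i}}$. Since $t_k/v_k=\tilde t_k/\tilde v_k$, the claim follows. ∎

**Proposition 5.3.** *If $\psi_n\in H^1$, $\Gamma[\psi_n]\to\Gamma_0$ in trace norm, and $\|W(\psi_n)\|_2\to0$, then $\operatorname{dist}_{H^1}(\psi_n,\mathcal M)\to0$.*

*Proof.* Put $L_n=L[\psi_n]$. Since $\psi_n'=L_n\psi_n+W(\psi_n)$, the sequence is bounded in $H^1$. By (3.1), it suffices to show that the $L^2$ distance tends to zero along a subsequence. If $\Pi_m$ projects onto the span of $e_1,\dots,e_m$, then
$$\|(I-\Pi_m)\psi_n\|_2^2\to\tau_m=2\sum_{j>m}\eta_j. \tag{5.4}$$

*Profiles.* Choose $x_j^n$ with $\langle e_j,L_n(x_j^n)e_j\rangle=0$; this is a median of $|\psi_{n,j}|^2$. After passing to a diagonal subsequence, all differences $x_j^n-x_k^n$ converge in $[-\infty,\infty]$. Having a finite limit is an equivalence relation on $J$. For each class $C$, put $y_C^n=x^n_{\min C}$.

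Use (5.4), (3.1) and Rellich's theorem to pass to a further subsequence. For every $C$, we may assume that $\psi_n(\cdot+y_C^n)\to\psi^C$ locally uniformly and weakly in $H^1$. We may also assume that $L_n(\cdot+y_C^n)\to L^C$ locally uniformly in trace norm. By (5.2),
$$(\psi^C)'=L^C\psi^C,\qquad(L^C)'=-\psi^C(\psi^C)^*,\qquad(L^C)^2+\psi^C(\psi^C)^*=A_0. \tag{5.5}$$
So $\psi^C$ is an $L^2$ solution of (1.2) with $A=A_0$.

*No mass is lost.* Suppose $j\in C$ and $\psi_j^C\equiv0$. Then (5.5) gives $[A_0,L^C]e_j=0$ and $(L^C)^2e_j=\eta_j^2e_j$. The eigenvalue $\eta_j^2$ of $A_0$ is simple, so $L^Ce_j=\pm\eta_je_j$ at every point. This contradicts the choice of $x_j^n$.

Hence $\psi_j^C\not\equiv0$, and Theorem 2 gives $\|\psi_j^C\|_2^2=2\eta_j=\lim\|\psi_{n,j}\|_2^2$. The $j$-th component therefore converges strongly in $L^2$, and it is absent from the profile of every other class. By Theorem 2, there are $\theta_j\in\mathbb R$ and $\alpha_j\ne0$ such that
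$$\psi_{n,j}(\cdot+y_C^n)\to e^{i\theta_j}U_j^{\alpha|_C}\quad\text{in }L^2\qquad(j\in C).$$

*Gluing.* If $J$ is finite, Lemma 5.2 finishes the proof. Otherwise fix $m$, and let $C(j)$ be the class of $j$. By Lemma 3.2, choose $m'\ge m$ such that
$$\sum_{j\le m}\big\|U_j^{\alpha|_{C(j)\cap[1,m']}}-U_j^{\alpha|_{C(j)}}\big\|_2^2\le\tau_m .$$
Apply Lemma 5.2 to the induced partition of $\{1,\dots,m'\}$, obtaining sequences $a^n$. By Lemma 3.2, we can replace the zero entries of $a^n$ by small nonzero numbers, while changing the first $m$ components of $U^{a^n}$ by at most $1/n$ in $L^2$.

Then $\sum_je^{i\theta_j}U_j^{a^n}e_j$ lies in $\mathcal M$. Estimating the first $m$ components as above and the others by (5.4) and (3.5), we get
$$\limsup_n\operatorname{dist}_{L^2}(\psi_n,\mathcal M)^2\le\tau_m+4\tau_m .$$
Let $m\to\infty$. ∎

*End of the proof of Theorem 4.* The nonlinearity in (1.6) is locally Lipschitz on $H^1(\mathbb R;\mathcal H)$ and on $H^2(\mathbb R;\mathcal H)$. The usual argument for the scalar equation [17] gives local well-posedness and conservation of $E$. All components solve the same linear Schrödinger equation with a real potential, so $\Gamma$ is conserved too. By (5.1), $\|W(\psi(t))\|_2$ is conserved. This bounds the $H^1$ norm, so solutions are global.

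If stability fails, there are $\varepsilon>0$, solutions $\psi_n$ and times $t_n$ such that
$$\operatorname{dist}_{H^1}(\psi_n(0),\mathcal M)\to0,\qquad\operatorname{dist}_{H^1}(\psi_n(t_n),\mathcal M)\ge\varepsilon .$$
The set $\mathcal M$ is bounded in $H^1$, and $\Gamma$ and $W$ are Lipschitz on bounded sets. Together with the conservation laws, this gives $\Gamma[\psi_n(t_n)]\to\Gamma_0$ in trace norm and $\|W(\psi_n(t_n))\|_2\to0$. This contradicts Proposition 5.3. ∎
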